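\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\K}[1]{\overleftrightarrow{K}_{\!#1}}
\newcommand{\sm}{\setminus}

\title{A directed analogue of the Kostochka--Yancey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostochka and Stiebitz conjectured that the sparsest $k$-dicritical digraphs of
a given order are symmetric, and hence that the least number of arcs in a
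$k$-dicritical digraph on $n$ vertices is asymptotic to $(k-\frac{2}{k-1})n$.
They obtained these asymptotics for $k=4$. We prove, for every $k\ge4$, that
such a digraph has at least $(k-\frac{2}{k-1})(n-1)+2$ arcs, and that the bound
increases by one if the digraph is not symmetric. Both bounds are sharp. This
settles the asymptotic part of the conjecture for every $k$, and the whole
conjecture when $n\equiv1\pmod{k-1}$.

\medskip\noindent\textbf{Keywords:} digraph, colouring, dichromatic number,
dicritical, Haj\'os join
\end{abstract}

\noindent\emph{We determine how sparse a dicritical digraph can be, and show
that arcs outside digons never help to reach the bound.}

\section{Introduction}

\subsection{The undirected case}

A graph is \emph{$k$-critical} if it has chromatic number $k$ and all its proper
subgraphs are $(k-1)$-colourable. Let $k\ge4$. There is a $k$-critical graph on
$n$ vertices if and only if $n=k$ or $n\ge k+2$, and we write $g_k(n)$ for the
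least number of edges of such a graph. Counting degrees gives
$2g_k(n)\ge(k-1)n$, and Brooks' theorem says that this is strict when $n>k$.

In the other direction, the Haj\'os join with $K_k$ preserves criticality, and
adds $k-1$ vertices and $\binom k2-1$ edges. Set
\[
F_k(n)=\Big(k-\frac2{k-1}\Big)(n-1)+2=\frac{(k+1)(k-2)n-k(k-3)}{k-1}.
\]
Repeated joins show that
\begin{equation}\label{eq:upper}
2g_k(n)\le F_k(n)\ \text{ if } n\equiv1 \pmod{k-1},\qquad
2g_k(n)\le F_k(n)+O_k(1)\ \text{ in general}.
\end{equation}
Gallai~\cite{G63} conjectured that the first inequality is an equality, and
Ore~\cite{O67} that a join with $K_k$ is always an optimal way to add $k-1$
vertices. Kostochka and Yancey proved Gallai's conjecture, and with it an
asymptotic form of Ore's.

\begin{theorem}[\cite{KY14}]\label{thm:KY}
For $k\ge4$, every $k$-critical graph on $n$ vertices has at least $F_k(n)/2$
edges.
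\end{theorem}

They deduced that $g_4(n)=\lceil F_4(n)/2\rceil$ for all $n\ge4$ other than $5$,
and later described the graphs with exactly $F_k(n)/2$ edges~\cite{KY18}.

\subsection{The directed case and our result}

A \emph{$k$-dicolouring} of a digraph is a colouring of its vertices with $k$
colours and no monochromatic directed cycle. The least such $k$ is the
\emph{dichromatic number}~\cite{NL82}. A digraph is \emph{$k$-dicritical} if it
has dichromatic number $k$ and all its proper subdigraphs are
$(k-1)$-dicolourable. Let $d_k(n)$ be the least number of arcs of a
$k$-dicritical digraph on $n$ vertices.

A digraph is \emph{symmetric} if it arises from a graph by replacing every edge
with two opposite arcs. It is then $k$-dicritical exactly when the graph is
$k$-critical, so $d_k(n)\le2g_k(n)$.

\begin{conjecture}[Kostochka and Stiebitz~\cite{KS20}, see also~\cite{PS24}]
\label{conj:KS}
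Let $n\ge k\ge4$ with $n\ne k+1$. Then $d_k(n)=2g_k(n)$, and only symmetric
digraphs attain this value. In particular,
$\lim_{n\to\infty}d_k(n)/n=k-\frac2{k-1}$.
\end{conjecture}

Kostochka and Stiebitz proved that $d_4(n)\ge F_4(n)$. Picasarri-Arrieta and
Stiebitz~\cite{PS24} verified the conjecture for $n\le2k-1$. For $k\ge5$, the
best general bound that we know of is due to Aboulker and Vermande~\cite{AV24}:
\[
d_k(n)\ge\Big(k-\frac12-\frac1{k-1}\Big)n-k\Big(\frac12-\frac1{k-1}\Big).
\]
Its slope lies halfway between the trivial slope $k-1$ and the conjectured one.
Our main result closes this gap.

\begin{theorem}\label{thm:main}
Let $k\ge4$ and let $D$ be a $k$-dicritical digraph on $n$ vertices. Then $D$
has at least $F_k(n)$ arcs. If $D$ is not symmetric, then it has at least
$F_k(n)+1$ arcs.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $k\ge4$.
\begin{enumerate}[(i)]
\item Conjecture~\ref{conj:KS} holds for every $n\equiv1\pmod{k-1}$.
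\item The difference $2g_k(n)-d_k(n)$ is bounded by a function of $k$, and
$\lim_{n\to\infty}d_k(n)/n=k-\frac2{k-1}$.
\item We have $d_4(n)=2g_4(n)$ for all $n\ge4$ other than $5$.
\end{enumerate}
\end{corollary}

Items (i) and (ii) follow from Theorem~\ref{thm:main} and~\eqref{eq:upper}. For
(iii), note that $2g_4(n)=2\lceil F_4(n)/2\rceil\le\lceil F_4(n)+1\rceil$. We do
not prove the exact equality of Conjecture~\ref{conj:KS} for all $k$ and $n$;
see Section~\ref{sec:persp}.

The first bound of Theorem~\ref{thm:main} is sharp by~\eqref{eq:upper}. The
second is attained for every $n\ge2k-1$ with $n\equiv1\pmod{k-1}$. Indeed, the
directed Haj\'os join~\cite{HK15,BBSS20} of two symmetric $k$-dicritical
digraphs is $k$-dicritical and not symmetric, and it has one vertex and one arc
fewer than their disjoint union. Further examples come from the Haj\'os tree
joins of Aboulker, Aubian and Charbit~\cite[Chapter~4]{A23}. Such a join of
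symmetric complete digraphs on $k$ vertices, along a tree with $\ell$ leaves, is
$k$-dicritical and has $F_k(n)+\ell-2$ arcs.

\subsection{Where the ideas come from}

Two ideas used here have counterparts in Aubian's thesis~\cite[Chapters~3 and~4]{A23}, where
they lead to Brooks-type theorems. The first is that a vertex only has to be
protected on one side: it may take any colour missing from its out-neighbours,
or any colour missing from its in-neighbours. The second is that one side of a
very small cut meets the other through a single colour class, and can therefore
be contracted to a vertex. Here, for sets of small
potential, a single colour class similarly appears in Lemma~\ref{lem:tight}.

The potential method is that of Kostochka and Yancey~\cite{KY14}, and was
brought to digraphs in~\cite{KS20,AV24}. From~\cite{KY14} we also take the
contraction of colour classes, the duplication of vertices of small degree, the
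reductions around large cliques and the outline of the discharging.
Lemma~\ref{lem:kernel} is a directed version of their kernel lemma, in the
counting form given by Kierstead and Rabern~\cite{KR17}.

One central step of~\cite{KY14} does not carry over. It shows that a minimal
counterexample has no large proper subset of small potential, by adding edges
inside the subset in order to make edges of its boundary useless. In a digraph,
separating two vertices costs two arcs and may make only one arc useless. We
therefore allow such subsets to exist, and prove instead that they have no
``ears'' (Lemma~\ref{lem:ear}). The configurations that we cannot exclude then
become bridges of an auxiliary graph, and there are few enough of them for the
final count. The proof does not use Theorem~\ref{thm:KY}.

Section~\ref{sec:tools} contains the tools. Sections~\ref{sec:first}
and~\ref{sec:low} describe a minimal counterexample, Section~\ref{sec:aux}
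studies the auxiliary graph, and Section~\ref{sec:proof} concludes the proof.

\section{Definitions and tools}\label{sec:tools}

Digraphs are finite and have no loops or parallel arcs. A \emph{digon} is a pair
of arcs $[u,v]=\{uv,vu\}$, and an arc is \emph{simple} if it lies in no digon.
To \emph{add the digon} $[u,v]$ is to add whichever of its arcs are missing. A
\emph{$j$-biclique} is a set of $j$ vertices pairwise joined by digons, and
$\K{j}$ is the digraph that it induces. We write $N[v]$ for the set formed by
$v$ and all its in- and out-neighbours. Two vertices are \emph{twins} if they
have the same closed out-neighbourhood and the same closed in-neighbourhood.

From now on we fix $k\ge4$ and set
\[
q=k-1,\qquad c=q+1-\frac2q,\qquad\gamma=2q-c=q-1+\frac2q .
\]
A \emph{dicolouring} always means a $q$-dicolouring. A digraph with no
dicolouring contains a $k$-dicritical subdigraph.

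\begin{observation}
A dicolouring of $G-v$ extends to $G$ by giving $v$ any colour missing from
$N^+(v)$, or any colour missing from $N^-(v)$. Hence all in- and out-degrees of
a $k$-dicritical digraph are at least $q$. In particular, it has at least $k$
vertices, and it is $\K{k}$ if it has exactly $k$.
\end{observation}

Let $\sigma(G)=0$ if $G$ is symmetric, and $\sigma(G)=1$ otherwise. The
\emph{potential} of $G$ is
\[
\rho(G)=c\,(|V(G)|-1)+2-|A(G)|+\sigma(G).
\]
Theorem~\ref{thm:main} states that $\rho(G)\le0$ for every $k$-dicritical
digraph $G$.

\begin{lemma}\label{lem:rho}
The potential has the following properties.
\begin{enumerate}[(i)]
\item Adding arcs does not increase it, and adding a digon decreases it by at
most $2$.
\item Adding a new vertex joined by digons to $q$ vertices decreases it by
$\gamma$.
\item We have $\rho(\K{1})=2$, $\rho(\K{q})=\gamma>2$, $\rho(\K{k})=0$, and
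$\rho(\K{j})>q>\gamma$ for $2\le j\le q-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding one arc changes $\sigma$ by at most one, and adding both arcs of a digon
does not change it. This gives (i) and (ii). For (iii), the function
$\rho(\K{j})=(j-1)(c-j)+2$ is concave in $j$. Its values at $2$ and $q-1$ are
$c$ and $q+(q-2)^2/q$.
\end{proof}

In the next lemma, the vertices of $S$ are protected on their out-side and those
of $B$ on their in-side.

\begin{lemma}\label{lem:kernel}
Let $G$ be $k$-dicritical, and let $S,B\subseteq V(G)$ be disjoint and not both
empty. Assume that $S$ spans no arc, that its vertices have out-degree $q$, and
that the vertices of $B$ have in-degree $q+1$. Then fewer than $|S|+2|B|$ arcs
go from $S$ to $B$.
\end{lemma}

\begin{proof}
Take a counterexample with $S\cup B$ minimal, and let $E$ be the set of arcs
from $S$ to $B$. For $U\subseteq S\cup B$, set $f(U)=|U\cap S|+2|U\cap B|$. If
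$U\ne\emptyset$, then by minimality at most $f((S\cup B)\sm U)$ arcs of $E$
avoid $U$, so at least $f(U)$ have an end in $U$. By Hall's theorem, we can
assign one incident arc of $E$ to each vertex of $S$ and two to each vertex of
$B$, no arc being assigned twice. The \emph{guard} of $z\in S$ is the head of
its arc. Every vertex of $B$ has two in-neighbours in $S$ that it does not
guard.

Start with a dicolouring of $G-(S\cup B)$ and proceed in rounds $i=1,\dots,q$.
During round $i$, an uncoloured vertex of $S$ is \emph{free} as long as none of
its out-neighbours has colour $i$. While some uncoloured vertex of $B$ has no
in-neighbour of colour $i$ and guards no free vertex, give colour $i$ to one
such vertex. Then end the round by giving colour $i$ to all free vertices.

No vertex of $S$ has an out-neighbour of its own colour, so a monochromatic
directed cycle avoids $S$. It also avoids $B$, as one sees by considering its
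last coloured vertex in $B$. Hence there is no such cycle.

Suppose that $z\in S$ is never coloured. Then every colour $i$ appears on
$N^+(z)$, and the first out-neighbour to get colour $i$ is not the guard of $z$.
So $d^+(z)\ge q+1$, which is false. Suppose that $h\in B$ is never coloured.
Then every colour appears on an in-neighbour of $h$ that is outside $S$ or
guarded by $h$. So $d^-(h)\ge q+2$, which is also false. We have dicoloured $G$,
a contradiction.
\end{proof}

\section{First properties of a minimal counterexample}\label{sec:first}

Associate with each digraph the tuple formed by its number of vertices, its
number of arcs, its number of simple arcs, and minus its number of pairs oftwins. One digraph \emph{precedes} another if its tuple is lexicographically
smaller. Assume that Theorem~\ref{thm:main} fails, and let $D=(V,A)$ be a
$k$-dicritical digraph with $\rho(D)>0$ that is preceded by no other such
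digraph.

If a digraph precedes $D$, then so do its subdigraphs, and those that are
$k$-dicritical have potential at most $0$. Reversing all arcs of $D$ preserves
our assumptions, so every statement below has a directional dual. Since
$\rho(\K{k})=0$, we have $|V|>k$.

For $R\subseteq V$, we write $\rho(R)$ and $\sigma(R)$ for $\rho(D[R])$ and
$\sigma(D[R])$. We call $R$ \emph{large} if $k\le|R|<|V|$.

\subsection{Extensions}

Let $R$ be large and let $\varphi$ be a dicolouring of $D[R]$. Build
$D_\varphi$ from $D-R$ by adding a biclique $\{p_1,\dots,p_q\}$ and, for every
arc $uv$ (resp.\ $vu$) of $D$ with $u\in R$ and $v\notin R$, the arc
$p_{\varphi(u)}v$ (resp.\ $vp_{\varphi(u)}$). We call the latter arc the
\emph{image} of the former. Several arcs may have the same image.

The digraph $D_\varphi$ has no dicolouring. Otherwise it would have one, $\psi$,
with $\psi(p_i)=i$ for all $i$. Colour $R$ by $\varphi$ and $V\sm R$ by $\psi$.
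A monochromatic directed cycle of $D$ cannot lie inside $R$, so it would project
to a monochromatic closed walk of positive length in $D_\varphi$. Thus $D$ would
be dicoloured.

\begin{definition}
An \emph{extension} of $R$ (for $\varphi$) is a $k$-dicritical subdigraph $W$ of
$D_\varphi$. We always write $X=V(W)\cap\{p_1,\dots,p_q\}$ and $Y=V(W)\sm X$.
For $v\in Y$, let $\omega_v\ge0$ be the number of arcs of $D$ between $v$ and
$R$ minus the number of arcs of $W$ between $v$ and $X$. The \emph{waste}
$\omega$ is $\sum_{v\in Y}\omega_v$ plus the number of arcs of $D_\varphi[X]$
and $D[Y]$ that are not in $W$. Finally,
$\tau=\sigma(R\cup Y)-\sigma(R)-\sigma(W)\le1$.
\end{definition}

We have $X\ne\emptyset$ because $D-R$ is dicolourable, and $Y\ne\emptyset$
because $W$ has at least $k$ vertices. The digraph $D[R\cup Y]$ has
$|A(D[R])|+|A(W)|-|X|(|X|-1)+\omega$ arcs. Since $W$ has fewer vertices than
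$D$, we have $\rho(W)\le0$, and therefore
\begin{equation}\label{eq:ext}
\rho(R\cup Y)\le\rho(R)-\rho(\K{|X|})-\omega+\tau .
\end{equation}

The term $\tau$ is needed because two simple arcs may have images that form a
digon. The next lemma shows that it is paid for by the waste when the extension
covers all of $D$.

\begin{lemma}\label{lem:span}
Consider an extension with $R\cup Y=V$.
\begin{enumerate}[(i)]
\item We have $\omega\ge\tau$.
\item If $X=\{p_i\}$ and some arc joins $Y$ to a vertex of $R$ whose colour is
not $i$, then $\omega\ge\tau+1$.
\item If $X=\{p_i\}$ and some $y\in Y$ is joined to $R$ by two digons, then
$\omega\ge\tau+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the three cases, $\omega$ is at least $0$, $1$ and $2$ respectively. So if
the statement fails, then $\omega$ has exactly this value and $\tau=1$. Thus
$D[R]$ and $W$ are symmetric, and $D$ is not.

Define a set $E$ of $\omega$ arcs as follows. In (i) it is empty, and in (ii) it
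consists of the given arc. In (iii) we have $\omega_y=2$, so $y$ has exactly two
neighbours in $R$ and $W$ contains $[y,p_i]$. One of these neighbours has colour
$i$, and $E$ is the digon between $y$ and the other one. In each case $E$
accounts for all the waste. That is, $X$ is a biclique of $W$, $W[Y]=D[Y]$, and
taking images is a bijection from the arcs of $D-E$ between $R$ and $Y$ to the
arcs of $W$ between $X$ and $Y$.

The digraph $D-E$ is not symmetric. This is clear in (i) and (iii). In (ii), a
dicolouring of a symmetric $D-E$ would leave at most one monochromatic arc in
$D$, and so would dicolour $D$. Hence $D-E$ has a simple arc between some
$z\in Y$ and a vertex of $R$, say of colour $j$, and $z\ne y$ in (iii). As $W$
is symmetric, $z$ has in $D-E$ exactly one in-neighbour $u$ and one
out-neighbour $w$ in $\varphi^{-1}(j)$, and $u\ne w$.

Take a dicolouring $\psi$ of $W-[z,p_j]$ with $\psi(p_l)=l$ for all $p_l\in X$.
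Colour $R$ by $\varphi$ and $Y$ by $\psi$. The only arcs of $D-E$ that can be
monochromatic are $uz$ and $zw$, and they form no directed cycle. This
dicolours $D$ in (i). It also does in (ii), where $j=i$ and the arc of $E$
cannot be monochromatic in colour $i$. In (iii) we have $\psi(y)\ne i$, so we
can permute the colours other than $i$ on $Y$ to give distinct colours to the
ends of $E$. Each case is a contradiction.
\end{proof}

\begin{lemma}\label{lem:two}
\begin{enumerate}[(i)]
\item Every large set has potential greater than $2$.
\item Let $R\subsetneq V$. Then $D[R]$ remains dicolourable when one digon is
added. If it does not when two digons are added, then their ends lie in a large
set $Z\subseteq R$ with $\rho(Z)\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be a maximal counterexample to (i), and take any extension. If
$R\cup Y=V$, then~\eqref{eq:ext} and Lemma~\ref{lem:span} give
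$\rho(V)\le\rho(R)-2\le0$. Otherwise $R\cup Y$ is a larger counterexample.

For (ii), let $W$ be a $k$-dicritical subdigraph of $D[R]$ with the digons
added. Then $Z=V(W)$ is large. If $j$ added digons have both ends in $Z$, then
$\rho(Z)\le\rho(W)+2j\le2j$ by Lemma~\ref{lem:rho}. By (i), $j\ge2$.
\end{proof}

\subsection{Tight sets}

A large set is \emph{tight} if its potential is at most $\gamma$.

\begin{lemma}\label{lem:tight}
Let $R$ be tight.
\begin{enumerate}[(i)]
\item In every extension of $R$, we have $|X|=1$, and $R\cup Y$ is tight or
equal to $V$.
\item Every vertex outside $R$ has at least $q-1$ out-neighbours and at least
$q-1$ in-neighbours outside $R$.
\item If a vertex outside $R$ is joined to $R$ by two digons, then $\rho(R)>4$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|X|\ge2$, then~\eqref{eq:ext} gives $\rho(R\cup Y)\le\tau-\omega$. This is
at most $1$, and at most $0$ when $R\cup Y=V$, contradicting
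Lemma~\ref{lem:two} or the choice of $D$. So $|X|=1$, and
$\rho(R\cup Y)\le\rho(R)-1$. This proves (i).

Let $y\notin R$. Replacing $R$ with $R\cup Y$ enlarges $R$ and lowers its
potential, so for (ii) and (iii) we may assume that $y\in Y$. The in- and
out-degrees of $y$ in $W$ are at least $q$ and $|X|=1$, which gives (ii). In
(iii), we have $\rho(R)\ge\rho(R\cup Y)+2+\omega-\tau$ with $\omega\ge2$. This
exceeds $4$, by Lemma~\ref{lem:span}(iii) if $R\cup Y=V$ and by
Lemma~\ref{lem:two} otherwise.
\end{proof}

A vertex is \emph{out-low} if its out-degree is $q$, and \emph{in-low} if its
in-degree is $q$. An arc is \emph{light} if its tail is out-low. An out-low
vertex of $Y$ must keep its whole out-degree in $W$, so in every extension:
\begin{equation}\label{eq:closed}
\text{if $zv$ is light and $z\in Y$, then either $v\in Y$, or $v\in R$ and
$p_{\varphi(v)}\in X$.}
\end{equation}

\begin{definition}
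An \emph{ear} of $R$ is a sequence $v_0,v_1,\dots,v_{\ell+1}$ of distinct
vertices, with $\ell\ge1$, such that:
\begin{itemize}
\item it meets $R$ exactly in $v_0$ and $v_{\ell+1}$;
\item any two consecutive vertices are joined by a light arc, in some direction;
\item $v_1v_0$ and $v_\ell v_{\ell+1}$ are light arcs.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:ear}
No tight set has an ear.
\end{lemma}

\begin{proof}
Let $R$ be maximal among the tight sets with an ear, and let
$v_0,\dots,v_{\ell+1}$ be an ear of $R$. By Lemma~\ref{lem:two}, some
dicolouring $\varphi$ of $D[R]$ gives distinct colours to $v_0$ and
$v_{\ell+1}$. Take an extension for $\varphi$, with $X=\{p_i\}$. By symmetry,
assume that $\varphi(v_{\ell+1})\ne i$. Then $v_\ell\notin Y$
by~\eqref{eq:closed}, so $R\cup Y$ is tight.

Let $j<\ell$ be the largest index with $v_j\in R\cup Y$. The arc $v_{j+1}v_j$
exists and is light. This holds by definition if $j=0$, and otherwise
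because~\eqref{eq:closed} forbids a light arc $v_jv_{j+1}$. So
$v_j,\dots,v_{\ell+1}$ is an ear of $R\cup Y$, a contradiction.
\end{proof}

\subsection{Large bicliques}

\begin{lemma}\label{lem:clique}
Let $R$ be a large set with $\rho(R)\le\gamma+1$ that has an extension with
$|X|=1$. Let $T\subseteq R$ be a $q$-biclique, and for $a\in T$ let $n_a$ be the
number of arcs between $a$ and $V\sm R$. Then there is a non-empty
$U\subseteq T$ such that
\[
\rho(R)+1-\sigma(R)>2|U|+\sum_{a\in T\sm U}n_a .
\]
\end{lemma}

\begin{proof}
The given extension leads to a tight set or to $V$. Keep extending until $V$ is
reached. At each step $X$ consists of one vertex $p_i$, and exactly one vertex
of $T$ has colour $i$. Let $U$ be the set of vertices of $T$ arising in this
way, so there are at least $|U|$ steps. Each arc between $T\sm U$ and $V\sm R$
counts in the waste of the step at which its outer end is added. The values of
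$\tau$ sum to at most $\sigma(V)-\sigma(R)\le1-\sigma(R)$. Now
sum~\eqref{eq:ext} over all steps and use $\rho(V)>0$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Two distinct $q$-bicliques share at most one vertex.
\end{lemma}

\begin{proof}
Suppose that $T$ and $T'$ share $j\ge2$ vertices, and set $R=T\cup T'$. If
$j=q-1$, then adding one digon to $D[R]$ gives $\K{k}$, contrary to
Lemma~\ref{lem:two}. So $2\le j\le q-2$.

Let $b$ be the number of arcs between $T\sm T'$ and $T'\sm T$. Then
$\rho(R)-\sigma(R)=2\gamma-\rho(\K{j})-b$. As $\sigma(R)\le b$, the set $R$ is
tight or equal to $V$. Every vertex of $T$ has an in-neighbour and an
out-neighbour outside $T$. With $n_a$ as in Lemma~\ref{lem:clique}, we get
\[
2\gamma-\rho(\K{j})-b+1>\sum_{a\in T\sm T'}\min(2,n_a)\ge2(q-j)-b .
\]
The first inequality is Lemma~\ref{lem:clique} if $R$ is tight, and follows from
$\rho(V)>0$ if $R=V$. Hence $\rho(\K{j})+2(q-j)-2\gamma-1<0$. But this
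expression is concave in $j$, and equals $q-2-\frac6q$ at $j=2$ and
$q-4+\frac2q$ at $j=q-2$. Both values are positive, since $q\ge j+2\ge4$.
\end{proof}

\section{Vertices of small degree}\label{sec:low}

A vertex is \emph{high} if it is neither out-low nor in-low. A vertex that is
not high is \emph{exceptional} if it is incident with a simple arc, and
\emph{low} otherwise. So a low vertex is incident with exactly $q$ digons and no
other arc.

\begin{lemma}\label{lem:exc}
If $v$ is exceptional and out-low, then $N^+(v)$ is a $q$-biclique with no low
vertex, and $v$ lies in no $q$-biclique.
\end{lemma}

\begin{proof}
Set $T=N^+(v)$. Let $D'$ be obtained from $D$ by replacing the arcs at $v$ with
the digons between $v$ and $T$. Any dicolouring of $D'$ would dicolour $D$.
Also, $D'$ precedes $D$, as it has no more arcs and fewer simple arcs. Let $W$
be a $k$-dicritical subdigraph of $D'$. It contains $v$, and hence all arcs of
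$D'$ at $v$. By Lemma~\ref{lem:rho}, the set $V(W)\sm\{v\}$ has potential at
most $\gamma$. It is not tight, by Lemma~\ref{lem:tight}(ii) applied to $v$. So
it is not large, which means that $W=\K{k}$ and $T$ is a biclique.

Let $R=T\cup\{v\}$, and let $j$ be the number of vertices of $T$ with no arc to
$v$. Then $\rho(R)=j+\sigma(R)$, so $j\ge2$ by Lemma~\ref{lem:two}. Thus $v$ is
in at most $q-2$ digons, and lies in no $q$-biclique.

Suppose that $x\in T$ is low. Then $N[x]=R$ and $j\le q-1$, so
$\rho(R)=j+1\le q$. Take any extension of $R$. The vertex $x$ is alone in its
colour class, so $p_{\varphi(x)}$ has out-degree $q-1$ in $D_\varphi$, and
$|X|\le q-1$. Moreover $\tau\le0$. If $|X|\ge2$, then~\eqref{eq:ext} and
Lemma~\ref{lem:rho}(iii) give $\rho(R\cup Y)<0$, which is impossible. So $|X|=1$
and Lemma~\ref{lem:clique} applies. Each of the $j$ vertices with no arc to $v$
has an out-neighbour outside $R$. Hence $j+1>2|U|+(j-|U|)\ge j+1$, a
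contradiction.
\end{proof}

Together with its dual, Lemma~\ref{lem:exc} has the following consequences,
which we use freely. No exceptional vertex is adjacent to a low vertex or lies
in a $q$-biclique. The head of a light arc is high, unless both ends of the arc
are low.

The \emph{cluster} of a low vertex consists of this vertex and its twins. It is
a biclique of low vertices.

\begin{lemma}\label{lem:clone}
Let $x$ be a low vertex whose cluster $C$ has size $t$. Let $y\in N[x]\sm C$
have in-degree at most $q+t-1$. If $y$ is low, assume also that its cluster has
size at most $t$. Then one of the following holds:
\begin{itemize}
\item $N[x]\sm\{y\}$ is a $q$-biclique, or
\item there is a tight set $R$ with $N[x]\sm\{y\}\subseteq R\subseteq V\sm\{y\}$
such that every light arc leaving $R$ has its tail in $N[x]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D'$ be obtained from $D-y$ by adding a vertex $x'$ joined by digons to the
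$q$ vertices of $N[x]\sm\{y\}$. If $y$ is high, then $D'$ has fewer arcs than
$D$. If $y$ is low, then the numbers of arcs and of simple arcs are unchanged,
at most $t-1$ pairs of twins disappear, and at least $t$ appear. So $D'$
precedes $D$.

Suppose that $D'$ has a dicolouring. The set $C\cup\{x'\}$ uses $t+1$ colours
that are missing from $N[x]\sm(C\cup\{y\})$. Delete $x'$ and uncolour $C$. We
can now colour $y$, which has at most $q-1$ in-neighbours outside $C$. At least
$t$ colours remain available for $C$, so $D$ is dicolourable, a contradiction.

Let $W$ be a $k$-dicritical subdigraph of $D'$. It contains $x'$ and all arcs at
$x'$. So $R=V(W)\sm\{x'\}$ contains $N[x]\sm\{y\}$, and $\rho(R)\le\gamma$ by
Lemma~\ref{lem:rho}. If $|R|=q$, then $W=\K{k}$ and the first outcome holds.
Otherwise $R$ is tight. An out-low vertex of $R\sm N[x]$ is not adjacent to
$x'$, so it needs all its out-neighbours in $W$.
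\end{proof}

The set $R$ built in this proof has one more property that we will need. Since
only $x'$ was added,
\begin{equation}\label{eq:one}
\text{every out-low vertex of $R$ has at most one out-neighbour outside $R$.}
\end{equation}

\begin{lemma}\label{lem:cluster}
Let $C$ be a cluster of size $t$. Then $t\le q-2$, and the following hold.
\begin{enumerate}[(i)]
\item If $C$ meets a $q$-biclique $T$, then $C$ is the set of low vertices of
$T$, and every vertex of $T\sm C$ has in-degree at least $q+t$.
\item If $C$ meets no $q$-biclique and $t\ge2$, then every vertex outside $C$
with a neighbour in $C$ is high and has in-degree at least $q+t-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in C$. If $t\ge q-1$, then adding one digon to $D[N[x]]$ gives $\K{k}$,
contrary to Lemma~\ref{lem:two}.

(i) Choose $x$ in $T$, and write $N[x]=T\cup\{u\}$. The vertex $u$ is not a twin
of $x$, since $D$ has no $k$-biclique. So $C\subseteq T$. Let $y\in T$ be low,
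write $N[y]=T\cup\{u'\}$, and suppose that $u'\ne u$. By Lemma~\ref{lem:two},
some dicolouring of $D-\{x,y\}$ gives distinct colours to $u$ and $u'$. Two
colours are missing from $T\sm\{x,y\}$, and one of the two ways to give them to
$x$ and $y$ dicolours $D$. Hence $u'=u$ and $y\in C$.

Suppose that $h\in T\sm C$ has in-degree at most $q+t-1$, and apply
Lemma~\ref{lem:clone} to $x$ and $h$. The first outcome contradicts
Lemma~\ref{lem:disjoint}. In the second, $R$ contains $T\sm\{h\}$, so $h$ has at
most $t\le q-2$ in-neighbours outside $R$. This contradicts
Lemma~\ref{lem:tight}(ii).

(ii) Let $y\in N[x]\sm C$, and suppose that $d^-(y)\le q+t-2$. This includes the
case where $y$ is low. If $y$ is high, or low with a cluster of size at most
$t$, then Lemma~\ref{lem:clone} gives a tight set that contains $C$ and avoids
$y$. The vertex $y$ has at most $q-2$ in-neighbours outside this set, a
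contradiction.

So $y$ is low and its cluster is larger than $C$. Apply Lemma~\ref{lem:clone}
with $x$ and $y$ exchanged. The second outcome is impossible for the same
reason. In the first, the $q$-biclique $N[y]\sm\{x\}$ contains a twin of $x$,
contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{lem:heavy}
Assume that $q\ge5$. Let $T$ be a $q$-biclique with a low vertex $x$, and write
$N[x]=T\cup\{u\}$. A vertex $a\in T$ of in-degree $q+1$ has at most one out-low
in-neighbour outside $N[x]$.
\end{lemma}

\begin{proof}
Suppose that it has two, $z_1$ and $z_2$, so that
$N^-(a)=(T\sm\{a\})\cup\{z_1,z_2\}$. If $z_i$ were exceptional, then $N^+(z_i)$
would be a $q$-biclique containing $a$. It would differ from $T$ by
Lemma~\ref{lem:exc}, and Lemma~\ref{lem:disjoint} would give
$d^-(a)\ge2q-2>q+1$. So $z_1$ and $z_2$ are low.

Add the digons $[u,z_1]$ and $[u,z_2]$ to $D-x$, and suppose that the result has
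a dicolouring. If the colour of $u$ is missing from $T\sm\{x\}$, then it is
missing from $N^-(a)$, and we recolour $a$ with it. Now two neighbours of $x$
share a colour, so $x$ can be coloured, a contradiction.

By Lemma~\ref{lem:two}, some large set $Z$ avoids $x$, contains $u$, $z_1$ and
$z_2$, and has $\rho(Z)\le4$. It is tight, as $\gamma>4$. By
Lemma~\ref{lem:tight}(ii), $u$ is the only neighbour of $x$ in $Z$, so
$a\notin Z$. But $a$ is joined to $Z$ by two digons, contrary to
Lemma~\ref{lem:tight}(iii).
\end{proof}

\section{An auxiliary graph}\label{sec:aux}

An out-low vertex is \emph{solitary} if it is exceptional or forms a cluster of
size $1$. In each cluster of size $2$ that meets no $q$-biclique, choose one
vertex as its \emph{representative}. Let $H$ be the set of high vertices of
in-degree $q+1$.

Let $\Gamma$ be the undirected graph whose vertices are the solitary vertices,
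the representatives and the vertices of $H$. Two of them are adjacent in
$\Gamma$ if a light arc joins them in $D$. By Lemmas~\ref{lem:exc}
and~\ref{lem:cluster}(ii), the edges of $\Gamma$ are of three kinds, to which we
give the following weights:
\begin{itemize}
\item between a solitary vertex and $H$, weight $1$;
\item between a representative and $H$, weight $2$;
\item between two solitary vertices, which are then both low, weight $2$.
\end{itemize}
We write $w(\cdot)$ for the total weight of a subgraph. This section is devoted
to the following bound.

\begin{lemma}\label{lem:weight}
We have $w(\Gamma)\le2|V(\Gamma)|$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:weight} for $k\ge5$}

In this subsection $q\ge4$. We first show that nearly all edges of weight $2$
are bridges.

\begin{claim}\label{clm:rep}
Every edge at a representative is a bridge of $\Gamma$.
\end{claim}

\begin{proofclaim}
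Let $x$ represent the cluster $C=\{x,x_2\}$, and suppose that an edge $xh$ lies
on a cycle $K$ of $\Gamma$. The only out-low vertices of $N[x]$ are those of
$C$. So by Lemma~\ref{lem:clone}, there is a tight set $R$ with
$N[x]\sm\{h\}\subseteq R\subseteq V\sm\{h\}$ such that every light arc leaving
$R$ has its tail in $C$. Choose $R$ maximal with these properties.
Lemma~\ref{lem:tight}(iii) applied to $h$ gives $\gamma\ge\rho(R)>4$.

Follow $K$ from $h$, away from $x$, until it first meets $R$. This gives a path
$v_1,\dots,v_\ell,u$ with $v_1=h$ and $u\in R$. We have $u\notin C$, because
$x_2\notin V(\Gamma)$ and the other neighbour of $x$ on $K$ lies in $R$. Hence
the light arc between $v_\ell$ and $u$ is $v_\ell u$.

Some dicolouring $\varphi$ of $D[R]$ satisfies $\varphi(u)\notin\varphi(C)$.
Otherwise, Lemma~\ref{lem:two} applied to $[u,x]$ and $[u,x_2]$ gives a large
set $Z$ with $C\subseteq Z\subseteq R$ and $\rho(Z)\le4<\gamma$, contrary to
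Lemma~\ref{lem:tight}(iii).

Take an extension for $\varphi$, with $X=\{p_i\}$. By~\eqref{eq:closed}, every
light arc leaving $R\cup Y$ has its tail in $C$, so $h\in Y$ by maximality. The
vertex $h$ has at least $q-1$ in-neighbours outside $R$ by
Lemma~\ref{lem:tight}(ii). So it has exactly $q-1$, and its in-neighbours in $R$
are $x$ and $x_2$. As its in-degree in $W$ is at least $q$, we get
$i\in\varphi(C)$.

Thus $\varphi(u)\ne i$, and $v_\ell\notin Y$ by~\eqref{eq:closed}. In particular
$R\cup Y$ is tight. Let $j$ be the largest index with $v_j\in Y$.
By~\eqref{eq:closed} again, $v_j,\dots,v_\ell,u$ is an ear of $R\cup Y$. This
contradicts Lemma~\ref{lem:ear}.
\end{proofclaim}

\begin{claim}\label{clm:sol}
If an edge between two solitary vertices lies on a cycle of $\Gamma$, then each
of its ends lies in a $q$-biclique.
\end{claim}

\begin{proofclaim}
Let $K$ be a shortest cycle of $\Gamma$ that contains an edge violating the
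claim. Consider any edge $xy$ of $K$ with $x$ and $y$ solitary and $x$ in no
$q$-biclique. Let $R$ be the tight set built in Lemma~\ref{lem:clone}. Follow
$K$ from $y$, away from $x$, until it first meets $R$. This gives a path
$v_1,\dots,v_\ell,u$ with $v_1=y$ and $u\in R\sm\{x\}$.

The arc $yx$ is light, and $x,v_1,\dots,v_\ell,u$ is not an ear. So $v_\ell u$
is not a light arc. It follows that $uv_\ell$ is light and that $v_\ell\in H$.
This arc leaves $R$, so $u\in N[x]$. Hence $u$ is low and solitary, and $xu$ is
an edge of $\Gamma$. By minimality, $K$ is the cycle $x,v_1,\dots,v_\ell,u$.

Suppose that $u$ lies in a $q$-biclique $T$. Then $N[u]=T\cup\{x\}$, so
$v_\ell\in T$, and $T\sm\{v_\ell\}\subseteq R$ by~\eqref{eq:one}. So $v_\ell$
has at most $2<q-1$ in-neighbours outside $R$, contrary to
Lemma~\ref{lem:tight}(ii).

We have shown the following for every choice of $xy$ as above. The second
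neighbour $u$ of $x$ on $K$ is solitary and lies in no $q$-biclique, and the
second neighbour of $u$ on $K$ lies in $H$. Applying this to the edge $ux$, with
$u$ in the role of $x$, shows that the latter vertex is also solitary, a
contradiction.
\end{proofclaim}

\begin{claim}\label{clm:comp}
Let $\Omega$ be a component of the graph obtained from $\Gamma$ by deleting all
bridges. Then $w(\Omega)\le2|V(\Omega)|-2$.
\end{claim}

\begin{proofclaim}
We may assume that $\Omega$ has at least two vertices. It is an induced subgraph
of $\Gamma$, and it has no representative by Claim~\ref{clm:rep}. Partition its
vertices into four sets:
\begin{itemize}
\item $P$, the solitary vertices with a solitary neighbour in $\Omega$;
\item $S$, the other solitary vertices;
\item $Q$, the vertices of $H$ with a neighbour in $P$;
\item $B$, the other vertices of $H$.
\end{itemize}
Let $e_0$ be the number of edges between $S$ and $B$, and $e_1$ the number of
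edges between $S$ and $Q$. By Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:e0}
e_0\le|S|+2|B|-1\qquad\text{unless } S=B=\emptyset .
\end{equation}
If $P=\emptyset$, then $Q=\emptyset$, $S\ne\emptyset$ and $w(\Omega)=e_0$, so we
are done. Assume now that $|P|\ge2$.

By Claim~\ref{clm:sol}, each $x\in P$ lies in a $q$-biclique $T_x$, whose other
vertices are high by Lemma~\ref{lem:cluster}(i). The only neighbour of $x$
outside $T_x$ is therefore in $P$. So $P$ induces a perfect matching, of weight
$|P|$. Every $a\in Q$ lies in some $T_x$, and in no other $q$-biclique, since
$d^-(a)<2q-2$. Hence $a$ has exactly one neighbour in $P$ and at most two in
$S$. This gives $w(\Omega)=|P|+|Q|+e_0+e_1$, and it remains to prove that
\begin{equation}\label{eq:goal}
e_0+e_1\le2|S|+2|B|+|Q|+|P|-2 .
\end{equation}

If $q\ge5$, then $e_1\le|Q|$ by Lemma~\ref{lem:heavy}, and~\eqref{eq:goal}
follows from $e_0\le|S|+2|B|$.

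If $q=4$, then $e_1\le2|Q|$, $e_0+e_1\le4|S|$ and $|Q|\le3|P|$. When
$B=\emptyset$, we have $e_0=0$ and $e_1\le2|S|+|Q|$, which is enough.
Otherwise,~\eqref{eq:e0} gives
\begin{align*}
3(e_0+e_1)&=2e_0+(e_0+e_1)+2e_1\\
&\le6|S|+4|B|-2+4|Q|\\
&\le3\big(2|S|+2|B|+|Q|+|P|\big)-4 .
\end{align*}
Since $e_0+e_1$ is an integer,~\eqref{eq:goal} follows.
\end{proofclaim}

The number of bridges of $\Gamma$ is at most the number of components $\Omega$,
and each bridge has weight at most $2$. So Lemma~\ref{lem:weight} follows from
Claim~\ref{clm:comp}.\qed

\subsection{Proof of Lemma~\ref{lem:weight} for $k=4$}

Here $q=3$ and $\gamma=8/3$, and all clusters have size $1$.

We first show that no set is tight. Let $R$ be tight. In every extension,
$|X|=1$ and $\rho(R\cup Y)\le5/3$, so $R\cup Y=V$. At least two vertices of $R$
have a neighbour outside $R$, for otherwise $W$ would be isomorphic to a proper
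subdigraph of $D$. By Lemma~\ref{lem:two}, we can choose $\varphi$ so that two
such vertices get distinct colours. Then Lemma~\ref{lem:span}(ii)
and~\eqref{eq:ext} give $\rho(V)\le\gamma-3<0$, a contradiction.

Let $x$ and $y$ be adjacent solitary vertices. By Lemma~\ref{lem:clone},
$N[x]\sm\{y\}$ is a $q$-biclique, so $y$ is the only low neighbour of $x$. Let
$s$ be the number of solitary vertices, $d\le s$ the number of those with a
solitary neighbour, and $e$ the number of edges of weight $1$. Then
$w(\Gamma)=e+d$, with $e\le4|H|$ and $e+d\le3s$. Hence
$2w(\Gamma)=e+(e+d)+d\le4|H|+4s$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $L^+$ and $L^-$ be the sets of out-low and in-low vertices. We pay for the
out-degree missing in $L^+$ with the in-degree in excess outside $L^-$.

\begin{lemma}\label{lem:half}
We have $\displaystyle q\sum_{v\notin L^-}(d^-(v)-c)\ge(q-2)|L^+|$.
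\end{lemma}

\begin{proof}
Give each $v\notin L^-$ the charge $q(d^-(v)-c)$. A vertex of in-degree $q+e$
gets $q(e-1)+2$. Set
\[
r(e)=\frac{q(e-1)+2}{q+e}.
\]
This function is increasing and $r(2)=1$. The identity
$(q-t)(q(t-1)+2)-(q-2)(q+t)=q(t-2)(q-t-2)$ shows that
\begin{equation}\label{eq:rate}
(q-t)\,r(t)\ge q-2\qquad\text{for }2\le t\le q-2 .
\end{equation}
Move the charge according to two rules.
\begin{itemize}
\item A vertex of in-degree $q+e$ with $e\ge2$ sends $r(e)$ to each of its
in-neighbours.
\item If a $q$-biclique $T$ contains a cluster $C$ of size $t\ge2$, then all
that the vertices of $T\sm C$ have sent to one another is passed on to the
unique neighbour of $C$ outside $T$.
\end{itemize}
By Lemma~\ref{lem:disjoint}, nothing is passed on twice, so all final charges
are non-negative. By Lemma~\ref{lem:cluster}(i) and~\eqref{eq:rate}, the amount
passed on for $T$ is at least $(q-t)(q-t-1)\,r(t)\ge q-2\ge t$. We now bound the
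final charges from below.

\smallskip\noindent\textbf{Case 1:} a vertex of $H$. It keeps its charge $2$.

\smallskip\noindent\textbf{Case 2:} a vertex in a cluster of size $t\ge2$ inside
a $q$-biclique. By Lemma~\ref{lem:cluster}(i), it receives at least
$(q-t)\,r(t)\ge q-2$.

\smallskip\noindent\textbf{Case 3:} a vertex in a cluster of size $t\ge3$ that
meets no $q$-biclique. By Lemma~\ref{lem:cluster}(ii), it receives at least
$(q+1-t)\,r(t-1)\ge q-2$.

\smallskip\noindent\textbf{Case 4:} a representative $x$ and its twin. Their
$q-1$ other neighbours are high, and $\deg_\Gamma(x)$ of them are in $H$. So the
two vertices together receive at least $2(q-2)+2-2\deg_\Gamma(x)$.

\smallskip\noindent\textbf{Case 5:} a solitary vertex $z$. Let $y$ be an
out-neighbour of $z$ that is not adjacent to $z$ in $\Gamma$. If $y$ is high,
then $d^-(y)\ge q+2$ and $y$ sends at least $1$ to $z$. Otherwise $y$ and $z$
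are low, and the cluster $C$ of $y$ has size at least $2$. By
Lemma~\ref{lem:cluster}, $C$ lies in a $q$-biclique that avoids $z$. The second
rule then gives $z$ at least $|C|$, which is one unit for each vertex of $C$. So
$z$ receives at least $q-\deg_\Gamma(z)=(q-2)+2-\deg_\Gamma(z)$.

\smallskip
Cases 2 to 5 cover $L^+$. Summing all five cases, the total charge is at least
\[
(q-2)|L^+|+2|V(\Gamma)|-w(\Gamma),
\]
and we conclude with Lemma~\ref{lem:weight}.
\end{proof}

By directional duality, $q\sum_{v\notin L^+}(d^+(v)-c)\ge(q-2)|L^-|$. Since
$q(q-c)=-(q-2)$, adding the two inequalities gives
\[
\sum_{v\in V}(d^+(v)-c)+\sum_{v\in V}(d^-(v)-c)\ge0 .
\]
So $|A|\ge c|V|$, and $\rho(D)\le3-c<0$. This contradicts the choice of $D$ and
proves Theorem~\ref{thm:main}.\qed

\section{Perspectives}\label{sec:persp}

When $n\not\equiv1\pmod{k-1}$, Corollary~\ref{cor:main} leaves a gap between
$d_k(n)$ and $2g_k(n)$ that does not grow with $n$. Closing it may be hard,
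because $g_k(n)$ itself is not known in general for these residues. A proof
could try to turn a dicritical digraph into a critical graph of the same order.
The obstacle is that the replacement of simple arcs by digons, as in
Lemma~\ref{lem:exc}, need not preserve criticality.

It would also be interesting to list the non-symmetric $k$-dicritical digraphs
with exactly $F_k(n)+1$ arcs. They include the directed Haj\'os joins of two
extremal symmetric digraphs, and the Haj\'os tree joins of copies of $\K{k}$
along trees with three leaves.

\end{document}
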